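# Distribution-free and sharp central limit theorems for infinitesimal gradient boosting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry and Duchamps proved a functional central limit theorem (CLT) for infinitesimal gradient boosting, assuming that the inverse mass of a random leaf has a moment of order greater than one. This excludes uniform split proposals, a case they left open. We prove that the CLT holds in $L^2$ for every covariate distribution and every proposal law. A moment of order $1/2$ gives their full conclusion, including uniform convergence. For $\mathrm{Beta}(\alpha,\alpha)$ proposals and nondegenerate data we determine the exact range of validity: $\alpha>1/2-1/q$ in $L^q$, $\alpha>1/2$ in the uniform norm, and $\alpha>1$ in the reproducing kernel Hilbert space of the trees.

## 1. Previous results and what is new

Infinitesimal gradient boosting is the limit of gradient boosting with softmax regression trees as the learning rate tends to zero [1]. It solves an equation $\dot F^n_t=\mathcal T_n(F^n_t)$, and converges to a deterministic flow $(F_t)$ as the sample size $n$ grows [2]. Both flows lie in a reproducing kernel Hilbert space (RKHS) $\mathcal H$ attached to the trees [3, 4].

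To my knowledge, the best result on the fluctuations is [4, Theorem 4.8]. Let $\gamma_{\max}$ be the supremum of the $a$ for which $P(\text{leaf})^{-a}$ is integrable under the totally random tree. If $\gamma_{\max}>1$, that theorem gives Gaussian limits for $\sqrt n(\mathcal T_n-\mathcal T)$ and $\sqrt n(F^n_t-F_t)$ in an enlarged RKHS with bounded continuous kernel.

For $\mathrm{Beta}(\alpha,\alpha)$ proposals and a covariate density bounded above and below, $\gamma_{\max}=\alpha$. The original model of [1, 2], which has $\alpha=1$, is therefore not covered. Remark 4.12 of [4] asks what happens for $\alpha\le1$. It announces, without proof, a result for totally random trees only, with $\alpha>1/2$ and an unbounded kernel. The normality results in [5, 6] concern different, regularized boosting algorithms.

This paper proves the following.

1. The CLT holds in $L^2(P_X)$ with **no condition on leaf masses**. This includes designs with $\gamma_{\max}=0$ for every $\alpha$, such as the density proportional to $e^{-1/x_1}$.
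2. Both limit theorems of [4, Theorem 4.8] hold, in an RKHS with bounded continuous kernel, when $\gamma_{\max}>1/2$. This settles the case $\alpha=1$. When $\gamma_{\max}>1$, no enlargement of $\mathcal H$ is needed.
3. These thresholds are **optimal**, with failure at the endpoints, for every dimension, depth and softmax parameter.
4. The $L^2$ limit also holds for the discrete algorithm with learning rate $o(1/n)$.

The integral representation of the boosting operator, the use of weighted kernels, and the Donsker class below come from [1, 3, 4]. There are two new steps in the positive results. We bound the error in a leaf $A$ at the scale $(nP(A))^{-1/2}$, where [4] uses $n^{-1/2}P(A)^{-1}$. We also lift the equation to a space of leaf coefficients, in which it can be linearized without uniform control of $F^n_t-F_t$.

## 2. Setting and results

### The model

Let $(X_i,Y_i)$ be i.i.d. with law $P$ on $[0,1]^p\times\mathcal Y$, where $\mathcal Y$ is a standard Borel space. Write $P_n$ for the empirical measure, $\mathbb G_n=\sqrt n(P_n-P)$, and $P(A)=P_X(A)=P(X\in A)$. The norms of $L^q(P)$ and $L^2(P_n)$ are $\|\cdot\|_q$ and $\|\cdot\|_{2,n}$. For a measurable loss $\ell$, put
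$$r_F(x,y)=-\partial_1\ell(F(x),y),\qquad r_*(y)=-\partial_1\ell(0,y),\qquad h_F(x,y)=\partial_1^2\ell(F(x),y).$$
The following assumptions hold throughout. All are also made in [4, Theorem 4.8].

- **(A1)** $\ell$ is $C^2$ in its first argument, and $|\partial_1^2\ell|\le L$.
- **(A2)** $\mathbb E[r_*(Y)^2\mid X]\le\sigma^2$ almost surely.
- **(A3)** The initial predictors are constants with $F^n_0=P_n\varphi_0+o_P(n^{-1/2})$ and $F_0=P\varphi_0$, for some $\varphi_0\in L^2(P)$.

A split $(j,u)\in\{1,\dots,p\}\times(0,1)$ cuts a rectangle along coordinate $j$ at relative position $u$. All cells belong to the class $\mathcal R$ of sets $[0,1]^p\cap\prod_j[a_j,b_j)$, which is closed under intersections.

Fix a depth $d\ge1$, a number of candidates $K\ge1$, a parameter $\beta\ge0$, and an arbitrary proposal law for splits. *Beta proposals* means that $j$ is uniform and, independently, $u\sim\mathrm{Beta}(\alpha,\alpha)$.

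Let $\theta$, with law $Q$, consist of $K$ independent proposals at each internal node of the binary tree of depth $d$. Using the first proposal at each node produces leaves $A_s$, indexed by $s=(\theta,v)$ with $v\in\{0,1\}^d$. Let $S$ be the set of these indices, and let $\mu$ be the product of $Q$ and counting measure.

Applying the $k$-th proposal to the cell at node $w$ produces two *candidate cells* $B_{w,k,0},B_{w,k,1}$. Denote this finite family by $(B_i)=(B_i(\theta))$. It includes the leaves.

For $R\in\{P,P_n\}$ and bounded measurable $F$, define, with $0/0=0$,
$$m_R(A,F)=\frac{R[r_F1_A]}{R(A)},\qquad \Delta_R(A,F)=R(A)\,m_R(A,F)^2,$$
$$\rho_R(\theta,F)=\psi\big((\Delta_R(B_i,F))_i\big),\qquad 
\psi(a)=\prod_w\frac{K e^{\beta(a_{w,1,0}+a_{w,1,1})}}{\sum_{k=1}^K e^{\beta(a_{w,k,0}+a_{w,k,1})}}.$$
The function $\psi$ is positive and bounded, and has bounded first and second derivatives.

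The softmax tree chooses among the $K$ candidates with probabilities proportional to these exponentials. Relabelling the chosen candidate as the first shows that its partition is generated by $\theta\sim\rho_R(\theta,F)Q(d\theta)$. Its mean is therefore ([1, Proposition 2.1], [4])
$$\mathcal T_R(F)=J\Psi_R(F),\qquad \Psi_R(F)(s)=\rho_R(\theta,F)\,m_R(A_s,F),\qquad Jf(z)=\int f(s)1_{A_s}(z)\,\mu(ds).$$
We use the subscript $n$ for $R=P_n$ and no subscript for $R=P$.

### Function spaces

Put $\pi_s=P(A_s)$ if this is positive, and $\pi_s=1$ otherwise. Define
$$\Sigma(a)=\int\pi_s^{-a}\,\mu(ds),\qquad \kappa(z)^2=\int\frac{1_{A_s}(z)}{\pi_s}\,\mu(ds).$$
Then $\Sigma(0)=2^d$ and $\gamma_{\max}=\sup\{a:\Sigma(a)<\infty\}$.

For $0\le\gamma\le1$, let $\mathbb H_\gamma=L^2(\pi^\gamma\mu)$, with norm $|\cdot|_\gamma$. These spaces are separable, and $|f|_1\le|f|_\gamma\le|f|_0$. By Cauchy–Schwarz and Fubini,
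$$|Jf(z)|\le\kappa(z)|f|_1,\qquad P[\kappa^2]\le2^d. \tag{1}$$

If $\Sigma(\gamma)<\infty$, then $\mathcal H_\gamma=J\mathbb H_\gamma$, with the quotient norm, is the RKHS of the bounded kernel
$$k_\gamma(z,z')=\int\pi_s^{-\gamma}1_{A_s}(z)1_{A_s}(z')\,\mu(ds).$$
For Beta proposals this kernel is continuous by dominated convergence, because a fixed point almost surely lies on no cut.

The space used in [4] is $\mathcal H=\mathcal H_0$. Since $k_0(z,z)=1$, we have $\sup|F|\le\|F\|_{\mathcal H}$. Since $\mathbb H_0$ is dense in $\mathbb H_\gamma$, the inclusion $\mathcal H\subset\mathcal H_\gamma$ is a contraction with dense range.

We have $|m(A,F)|\le\sigma+L\sup|F|$. The same bound holds for $m_n$ with $\max_i|r_*(Y_i)|$ in place of $\sigma$. Both means are $L$-Lipschitz in $F$ for the uniform norm. Hence $f\mapsto\Psi_R(Jf)$ is Lipschitz on bounded subsets of $\mathbb H_0$ and has linear growth. The equations
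$$\dot f^n_t=\Psi_n(Jf^n_t),\quad f_0^n\equiv F^n_0,\qquad\qquad \dot f_t=\Psi(Jf_t),\quad f_0\equiv F_0$$
thus have unique global solutions in $\mathbb H_0$. As $J1=1$, the boosting flows are $F^n_t=Jf^n_t$ and $F_t=Jf_t$.

### The limit

In the next formulas, $m$, $\rho$ and $\psi_i=\partial_i\psi((\Delta(B_j,F))_j)$ are population quantities at $F$. For set functions $a,b$ on $\mathcal R$, put
$$\Lambda_F(a,b)(s)=\rho\,\frac{a(A_s)-m(A_s)b(A_s)}{\pi_s}+m(A_s)\sum_i\psi_i\big(2m(B_i)a(B_i)-m(B_i)^2b(B_i)\big). \tag{2}$$
This is the differential of $\Psi(F)(s)$ with respect to the numbers $P[r_F1_A]$ and $P(A)$. Define
$$\phi_F(x,y)=\Lambda_F\big(A\mapsto r_F(x,y)1_A(x),\ A\mapsto1_A(x)\big),\qquad 
D_FG=\Lambda_F\big(A\mapsto-P[h_FG1_A],\ 0\big).$$
Thus $JD_F$ is the derivative of $\mathcal T$ at $F$.

For a Banach space $E$, let $C^0_b(\mathcal H,E)$ be the space of continuous maps that are bounded on balls, with uniform convergence on balls. Give $C^1([0,\infty),E)$ the topology of locally uniform convergence of paths and their derivatives. We say that **the CLT holds in $E$** if both of the following statements hold.

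**(i)** In $\mathbb R\times C^0_b(\mathcal H,E)$,
$$\sqrt n\,(F^n_0-F_0,\ \mathcal T_n-\mathcal T)\Rightarrow(\mathscr F_0,\mathscr W).$$
The limit is tight and centered Gaussian, with the covariance of $(\varphi_0,(J\phi_F)_F)$ under $P$.

**(ii)** In $C^1([0,\infty),E)$, the process $(\sqrt n(F^n_t-F_t))_{t\ge0}$ converges in law to the Gaussian process that starts at $\mathscr F_0$ and solves
$$\dot{\mathscr F}_t=JD_{F_t}\mathscr F_t+\mathscr W(F_t). \tag{3}$$

### Results

**Theorem 1.** Assume (A1)–(A3), with any covariate law and any proposal law.

- **(a)** The CLT holds in $L^2(P_X)$. It also holds in $\ell^\infty(\mathcal Z)$ for every set $\mathcal Z$ on which $\kappa$ is bounded. By (1), $P_X(\mathcal Z)$ can be arbitrarily close to $1$.
- **(b)** If $2<q<\infty$ and $\Sigma(1/2-1/q)<\infty$, the CLT holds in $L^q(P_X)$.
- **(c)** If $\Sigma(1/2)<\infty$, the CLT holds in $\mathcal H_{1/2}$, and hence in the uniform norm on $[0,1]^p$.
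- **(d)** If $\Sigma(1)<\infty$, the CLT holds in $\mathcal H$.

**Theorem 2.** Take Beta proposals, and suppose that $X$ has a density bounded above and away from zero. Put $\alpha_E=1/2-1/q$ for $E=L^q(P_X)$ with $2\le q\le\infty$, and put $\alpha_E=1$ for $E=\mathcal H$.

- **(a)** If $\alpha>\alpha_E$, the CLT holds in $E$. For every $\alpha>0$, it holds in the uniform norm on each compact subset of $(0,1)^p$.
- **(b)** Suppose that $\operatorname{Var}(r_{F_0}\mid X)\ge v_0>0$ almost surely. If $\alpha\le\alpha_E$, then for every $T>0$,
$$\sqrt n\,\sup_{t\le T}\|F^n_t-F_t\|_E\longrightarrow\infty\quad\text{in probability.}$$

For the square and logistic losses, the variance condition is $\operatorname{Var}(Y\mid X)\ge v_0$. Under it, part (b) rules out every RKHS with bounded kernel when $\alpha\le1/2$.

**Corollary 3.** Let $\hat F^n_k$ be the $k$-th iterate of softmax tree boosting, started at $F_0^n$, with learning rate $\lambda_n\in(0,1]$. Under (A1)–(A3), for every $T$,
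$$\sup_{t\le T}\|\hat F^n_{\lfloor t/\lambda_n\rfloor}-F^n_t\|_2=O_P(\sqrt{\lambda_n}).$$
If $n\lambda_n\to0$, then $\sqrt n(\hat F^n_{\lfloor t/\lambda_n\rfloor}-F_t)$ converges in law to $\mathscr F$ in $\ell^\infty([0,T],L^2(P_X))$.

Theorem 1 follows from a single statement about leaf coefficients. Put
$$\mathbb W_n=\sqrt n(\Psi_n-\Psi),\qquad Z^n_t=\sqrt n(f^n_t-f_t).$$

**Theorem 4.** Let $\gamma\in[0,1]$ satisfy $\Sigma(1-\gamma)<\infty$. This always holds for $\gamma=1$.

- **(i)** $(\sqrt n(F_0^n-F_0),\mathbb W_n)\Rightarrow(\mathscr F_0,\mathbb W)$ in $\mathbb R\times C^0_b(\mathcal H,\mathbb H_\gamma)$. The limit is tight and centered Gaussian, with the covariance of $(\varphi_0,(\phi_F)_F)$.
- **(ii)** $Z^n\Rightarrow Z$ in $C^1([0,\infty),\mathbb H_\gamma)$, where $Z_0\equiv\mathscr F_0$ and $\dot Z_t=D_{F_t}JZ_t+\mathbb W(F_t)$.

## 3. Estimates

Fix $M$ and let $\mathcal B=\{F:\|F\|_{\mathcal H}\le M\}$. Constants $c,C>0$ may depend on the model, on $M$ and on the time horizon, but not on $n$ or the cell.

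By Fubini, almost surely, for $Q$-almost every $\theta$, every candidate cell of zero mass is empty. Such cells contribute zero to all means and scores, and we ignore them.

For $F\in\mathcal B$, both $|m(A,F)|$ and $\mathbb E[r_F^2\mid X]$ are bounded by $C$. So (2) gives
$$P[\phi_F(s)^2]\le\frac C{\pi_s},\qquad |D_FG(s)|\le C\Big(\frac{P[|G|1_{A_s}]}{\pi_s}+P|G|\Big)\le\frac{C\|G\|_2}{\sqrt{\pi_s}}. \tag{4}$$
We also use the binomial bound familiar from partitioning estimates [7, Lemma 4.1]:
$$\mathbb E\frac1{N+1}\le\frac1{(n+1)P(A)}\qquad\text{for }N=nP_n(A),\ P(A)>0. \tag{5}$$

The first lemma is the key estimate. It holds however small the candidate cells are, and only the mass of the leaf enters it.

**Lemma 5.** For all $n$ and $s$, $\ \mathbb E\sup_{F\in\mathcal B}|\mathbb W_n(F)(s)|^2\le C/\pi_s$.

*Proof.* Fix $A$ with $P(A)>0$. Put $N=nP_n(A)$ and $\delta_n=\sup_{F\in\mathcal B}|m_n(A,F)-m(A,F)|$. We claim that
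$$\mathbb E[\delta_n^2\mid N]\le C/(N+1). \tag{6}$$
For $N=0$ this is the bound on $m$. Given $N=k\ge1$, the observations in $A$ are i.i.d. with law $P(\cdot\mid A)$. Write $r_F=r_*+(r_F-r_*)$. The sample mean of $r_*$ has variance at most $\sigma^2/k$.

The second summand is an $L$-Lipschitz function of $F(x)$ that vanishes at $0$. Let $\epsilon_j$ be independent signs. By symmetrization and contraction [8, Lemma 6.3 and Theorem 4.12], the expected squared supremum of its centered sample mean is at most
$$16L^2\,\mathbb E\sup_{F\in\mathcal B}\Big|\frac1k\sum_{j=1}^k\epsilon_jF(X_j)\Big|^2
=16L^2M^2\,\mathbb E\Big\|\frac1k\sum_{j=1}^k\epsilon_jk_0(X_j,\cdot)\Big\|_{\mathcal H}^2=\frac{16L^2M^2}k.$$
This proves (6). With (5), it yields
$$n\,\mathbb E\delta_n^2\le C/P(A),\qquad n\,\mathbb E[P_n(A)\delta_n^2]\le C. \tag{7}$$

For the scores, we have
$$\big|\sqrt{\Delta_n(A,F)}-\sqrt{\Delta(A,F)}\big|\le\sqrt{P_n(A)}\,\delta_n+C\frac{|P_n(A)-P(A)|}{\sqrt{P(A)}}.$$
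The right side has second moment at most $C/n$, uniformly in $A$. Since $\Delta\le C$, we also have $1\wedge|\Delta_n-\Delta|\le C|\sqrt{\Delta_n}-\sqrt\Delta|$. The function $\psi$ is bounded and Lipschitz, so
$$n\,\mathbb E\sup_{F\in\mathcal B}|\rho_n(\theta,F)-\rho(\theta,F)|^2\le C.$$
Now write $\Psi_n-\Psi=\rho_n(m_n-m)+m(\rho_n-\rho)$ and use (7). ∎

**Lemma 6** (cf. [4, Lemma 5.1]). The class $\mathcal G=\{r_F1_A,\ 1_A: F\in\mathcal B,\ A\in\mathcal R\}$ is $P$-Donsker.

*Proof.* The ball $\mathcal B$ is Donsker, by the Hilbert space CLT for $k_0(X,\cdot)$. Identify $\mathcal Y$ with a Borel subset of $[0,1]$. Apply the Lipschitz permanence theorem [9, Theorem 2.10.6] to $\mathcal B$ and the single function $y$. It shows that the uniformly bounded class $\{r_F-r_*:F\in\mathcal B\}$ is Donsker.

The classes $\{1_A\}$ and $\{r_*1_A\}$ are pointwise measurable VC-subgraph classes with square-integrable envelopes, so they are Donsker. Finally, $r_F1_A=(r_F-r_*)1_A+r_*1_A$. Sums, finite unions, and products of uniformly bounded classes preserve the Donsker property [9, Examples 2.10.7–2.10.8]. ∎

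Fix $\gamma$ as in Theorem 4. Let $S_\varepsilon$ be the set of $s=(\theta,v)$ for which no candidate cell has mass in $(0,\varepsilon)$. These sets increase to $S$ as $\varepsilon\downarrow0$, so
$$\Sigma_\varepsilon:=\int_{S\setminus S_\varepsilon}\pi_s^{\gamma-1}\,\mu(ds)\longrightarrow0. \tag{8}$$

**Lemma 7.** Let $F\in\mathcal B$, and let $F'$ be bounded and measurable. Put
$$a(A)=\sqrt n\,(P_n[r_{F'}1_A]-P[r_F1_A]),\qquad b(A)=\mathbb G_n1_A.$$
If $|a|,|b|\le H\le\varepsilon\sqrt n/2$ on $\mathcal R$, then for almost every $s\in S_\varepsilon$,
$$\big|\sqrt n(\Psi_n(F')-\Psi(F))(s)-\Lambda_F(a,b)(s)\big|\le C_\varepsilon H^2/\sqrt n.$$

*Proof.* The functions $x/y$ and $x^2/y$ are bounded, with bounded first and second derivatives, on $\{|x|\le C,\ \varepsilon/2\le y\le1\}$. The same is true of $\psi$ everywhere. Apply Taylor's formula in the variables attached to the candidate cells of positive mass. The linear term is (2). ∎

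## 4. Proof of Theorem 4

### Part (i)

Give $\mathcal B$ its weak topology, which is compact and metrizable. Weak convergence in $\mathcal B$ implies bounded pointwise convergence. By dominated convergence, $\mathbb W_n$ is a random element of the separable Banach space $\mathcal C=C(\mathcal B,\mathbb H_\gamma)$.

For $g$ in the linear span of the elements $\delta_{(x,y)}-P$ of $\ell^\infty(\mathcal G)$, define
$$(\Lambda^\varepsilon g)(F)=1_{S_\varepsilon}\Lambda_F\big(A\mapsto g(r_F1_A),\ A\mapsto g(1_A)\big).$$
Then $\Lambda^\varepsilon g\in\mathcal C$, and its norm is at most $C_\varepsilon\sup_{\mathcal G}|g|$. So $\Lambda^\varepsilon$ extends continuously to the closed span. This closed span contains every $\mathbb G_n$, and hence carries their limit law.

Lemmas 6 and 7, with $F'=F$, give
$$1_{S_\varepsilon}\mathbb W_n=\Lambda^\varepsilon\mathbb G_n+o_P(1)\quad\text{in }\mathcal C. \tag{9}$$
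Thus $1_{S_\varepsilon}\mathbb W_n$ converges in law for each $\varepsilon$. By Lemma 5,
$$\sup_n\mathbb E\|1_{S\setminus S_\varepsilon}\mathbb W_n\|_{\mathcal C}^2\le C\Sigma_\varepsilon. \tag{10}$$
By (8), the sequence $(\mathbb W_n)$ is uniformly approximated in probability by tight sequences. It is therefore tight.

Now fix $F$. By (4), $P|\phi_F|_\gamma^2<\infty$ and $\mathbb E|1_{S\setminus S_\varepsilon}\mathbb G_n\phi_F|_\gamma^2\le C\Sigma_\varepsilon$. Moreover, $(\Lambda^\varepsilon\mathbb G_n)(F)=1_{S_\varepsilon}\mathbb G_n\phi_F$. Together with (8)–(10), this gives
$$\mathbb W_n(F)=\mathbb G_n\phi_F+o_P(1)\quad\text{in }\mathbb H_\gamma.$$
The Hilbert space CLT and (A3) identify the joint limit of $\sqrt n(F^n_0-F_0)$ and any finite number of values $\mathbb W_n(F)$. With tightness, this proves convergence in $\mathbb R\times\mathcal C$. The limits for $M=1,2,\dots$ are consistent, and (i) follows.

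### Part (ii)

Fix $T$, and choose $M$ so that $F_t\in\mathcal B$ for $t\le T$. All suprema over $t$ are over $[0,T]$. Put
$$G^n_t=JZ^n_t=\sqrt n(F^n_t-F_t),\qquad U^n_t=\sqrt n\,(\Psi_n(F^n_t)-\Psi_n(F_t)).$$
Then
$$\dot Z^n_t=U^n_t+\mathbb W_n(F_t). \tag{11}$$

**Step 1: $\sup_t|Z^n_t|_\gamma=O_P(1)$.**

Let $\eta_n(s)=P_n(A_s)^{-1/2}$ for nonempty leaves, and $\eta_n(s)=0$ for empty ones. By (5),
$$\mathbb E\eta_n(s)^2\le2/\pi_s,\qquad\text{so}\qquad|\eta_n|_\gamma=O_P(1). \tag{12}$$
For bounded $F,F'$, Cauchy–Schwarz gives
$$|m_n(A_s,F)|\le\eta_n(s)\|r_F\|_{2,n},\qquad |m_n(A_s,F)-m_n(A_s,F')|\le L\eta_n(s)\|F-F'\|_{2,n},$$
$$|\Delta_n(A,F)-\Delta_n(A,F')|\le L(\|r_F\|_{2,n}+\|r_{F'}\|_{2,n})\|F-F'\|_{2,n}.$$
Consequently
$$|\Psi_n(F)(s)-\Psi_n(F')(s)|\le C\eta_n(s)\,(1+\|r_F\|_{2,n}+\|r_{F'}\|_{2,n})^2\,\|F-F'\|_{2,n}. \tag{13}$$

For each partition, the fitted tree is an orthogonal projection of $r_F$ in $L^2(P_n)$. Hence
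$$\|\mathcal T_n(F)\|_{2,n}\le\|r_F\|_{2,n}\le\|r_*\|_{2,n}+L\|F\|_{2,n}.$$
Grönwall's lemma gives $\sup_t\|r_{F^n_t}\|_{2,n}=O_P(1)$. The same bound holds for $F_t$, which stays in $\mathcal B$.

By (1), $\|G^n_t\|_{2,n}\le\|\kappa\|_{2,n}|Z^n_t|_\gamma$ and $\|\kappa\|_{2,n}=O_P(1)$. So (13) yields
$$|U^n_t(s)|\le\Gamma_n\,\eta_n(s)\,|Z^n_t|_\gamma, \tag{14}$$
where $\Gamma_n=O_P(1)$ does not depend on $s$ or $t$. Part (i), (11), (12), (14) and Grönwall's lemma now prove the claim.

**Step 2: linearizing the cell sums.**

Put $a^n_t(A)=\sqrt n\,P_n[(r_{F^n_t}-r_{F_t})1_A]$. We show that
$$\sup_{t,\,A\in\mathcal R}\big|a^n_t(A)+P[h_{F_t}G^n_t1_A]\big|=o_P(1). \tag{15}$$
By Step 1, it suffices to work on the event $\sup_t|Z^n_t|_1\le H$, for fixed $H$. On this event $|G^n_t|\le H\kappa$. Define
$$\omega(y,\delta)=\sup\{|\partial_1^2\ell(z,y)-\partial_1^2\ell(z',y)|:\ |z|\le M,\ |z-z'|\le\delta\}.$$
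This is at most $2L$, and for each $y$ it tends to $0$ with $\delta$. By the mean value theorem,
$$\big|a^n_t(A)+P_n[h_{F_t}G^n_t1_A]\big|\le H\,P_n\big[\kappa(x)\,\omega(y,H\kappa(x)/\sqrt n)\big].$$
The expectation of the right side tends to zero by dominated convergence.

It remains to replace $P_n$ by $P$. Let $\zeta_n=\sup_{t,A}|(P_n-P)[h_{F_t}1_A]|$. For fixed $t$, the supremum over $A$ tends to zero by the Glivenko–Cantelli theorem for bounded VC-subgraph classes. Also $|h_{F_t}-h_{F_{t'}}|\le\omega(y,C|t-t'|)$, and $P\omega(\cdot,\delta)\to0$ as $\delta\to0$. Using finite time grids, we get $\zeta_n=o_P(1)$.

Now insert $G^n_t=JZ^n_t$ and apply Cauchy–Schwarz in $s$:
$$\big|(P_n-P)[h_{F_t}G^n_t1_A]\big|^2\le H^2\int\frac{\big((P_n-P)[h_{F_t}1_{A\cap A_s}]\big)^2}{\pi_s}\,\mu(ds)\le H^2L\,\zeta_n\,(P_n+P)[\kappa^2].$$
In the last step, one factor of the square is bounded by $\zeta_n$ and the other by $L(P_n+P)(A_s)$. By (1) the right side is $o_P(1)$. This proves (15).

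**Step 3: linearizing the vector field.**

We show that
$$\sup_t|U^n_t-D_{F_t}G^n_t|_\gamma=o_P(1). \tag{16}$$
By (15), (1) and Step 1, $\sup_{t,A}|a^n_t(A)|=O_P(1)$. By Lemma 6, $\sup_{\mathcal G}|\mathbb G_n|=O_P(1)$. Apply Lemma 7 with $F=F_t$, once for $F'=F^n_t$ and once for $F'=F_t$, and subtract. Uniformly in $t$ and almost every $s\in S_\varepsilon$,
$$U^n_t(s)=\Lambda_{F_t}(a^n_t,0)(s)+o_P(1)=D_{F_t}G^n_t(s)+o_P(1).$$
The second equality uses (15).

Outside $S_\varepsilon$, (4), (14) and Step 1 give
$$\sup_t|U^n_t(s)-D_{F_t}G^n_t(s)|\le\Gamma_n'\,(\eta_n(s)+\pi_s^{-1/2}),$$
where $\Gamma'_n=O_P(1)$ does not depend on $s$ or $\varepsilon$. By (12),
$$\mathbb E\big|1_{S\setminus S_\varepsilon}(\eta_n+\pi^{-1/2})\big|_\gamma^2\le C\Sigma_\varepsilon.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves (16).

**Step 4: conclusion.**

For each $s$, consider the functional $G\mapsto D_{F_t}G(s)$ on $L^2(P_X)$. It is norm-continuous in $t$, and by (4) its norm is at most $C\pi_s^{-1/2}$. Since $\Sigma(1-\gamma)<\infty$, dominated convergence and (1) show that $D_{F_t}J$ is a norm-continuous family of bounded operators on $\mathbb H_\gamma$.

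The solution of $\dot z_t=D_{F_t}Jz_t+g_t$ is therefore a bounded linear function of $(z_0,g)\in\mathbb H_\gamma\times C([0,T],\mathbb H_\gamma)$, with values in $C^1([0,T],\mathbb H_\gamma)$. By (11) and (16), $Z^n$ solves this equation with $g_t=\mathbb W_n(F_t)+o_P(1)$, uniformly in $t$. Part (i) and the continuous mapping theorem prove (ii). ∎

## 5. Proofs of Theorem 1 and Theorem 2(a)

*Proof of Theorem 1.* Suppose that $\Sigma(1-\gamma)<\infty$ and that $J:\mathbb H_\gamma\to E$ is bounded. Applying $J$ to Theorem 4 gives the CLT in $E$, with $\mathscr W=J\mathbb W$ and $\mathscr F=JZ$.

For (a), take $\gamma=1$ and use (1). In $\ell^\infty(\mathcal Z)$ the limits are the restrictions of $J\mathbb W$ and $JZ$ to $\mathcal Z$. For (c), take $\gamma=1/2$. For (d), take $\gamma=0$. For (b), take $\gamma=1/2+1/q$ and note that
$$\|Jf\|_q\le\int|f(s)|\,\pi_s^{1/q}\,\mu(ds)\le|f|_\gamma\,\Sigma(1/2-1/q)^{1/2}.\qquad∎$$

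*Proof of Theorem 2(a).* The volume of each leaf is a product of $d$ independent $\mathrm{Beta}(\alpha,\alpha)$ variables. Hence $\Sigma(a)<\infty$ exactly when $a<\alpha$, and Theorem 1 gives the first assertion.

For the second, choose $a\in(0,1)$ with $2a+\alpha\ge2$, and put $\nu(x)=(x(1-x))^{-a}$. For $U\sim\mathrm{Beta}(\alpha,\alpha)$,
$$\mathbb E\big[U^{-1}\nu(x/U);\,U>x\big]=Cx^{-a}\int_x^1u^{2a+\alpha-2}(u-x)^{-a}(1-u)^{\alpha-1}du\le Cx^{-a}(1-x)^{\alpha-a}\le C\nu(x).$$
By symmetry, the corresponding bound holds for the other child of a split.

Condition on the root split and rescale the child containing $z$ to the unit cube. Induction on the depth shows that the expected inverse volume of the leaf containing $z$ is at most $C^d\prod_j\nu(z_j)$. So $\kappa$ is bounded on compact subsets of $(0,1)^p$, and Theorem 1(a) applies. ∎

## 6. Proof of Theorem 2(b)

We use two facts about centered Gaussian measures on separable Banach spaces [10, Theorems 2.5.5 and 2.8.5]. A measurable linear subspace has probability $0$ or $1$. An almost surely finite measurable seminorm has moments of all orders.

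### Reduction to the Gaussian limit

Extend $\|\cdot\|_E$ to $L^2(P_X)$ by giving it the value $+\infty$ outside $E$. The extension is lower semicontinuous, because the closed balls of $E$ are closed in $L^2(P_X)$.

By Theorem 1(a) and the portmanteau theorem, it suffices to prove that $\sup_{t\le T}\|\mathscr F_t\|_E=\infty$ almost surely. Suppose this is false. By the zero–one law, the supremum is then almost surely finite.

The operators $JD_{F_t}$, $t\le T$, are uniformly bounded on $E$. For $L^q$, this follows from the first bound on $D_F$ in (4), since conditional expectation on a partition is an $L^q$ contraction. For $\mathcal H$, it follows from $\|JD_FG\|_{\mathcal H}\le|D_FG|_0\le C\sup|G|$.

For $t\in(0,T]$, to be chosen below, put
$$\mathbb V=\frac1t\int_0^t\mathbb W(F_\tau)\,d\tau,\qquad V=J\mathbb V.$$
Integrating (3) shows that $\|V\|_E<\infty$ almost surely. Since $V$ is Gaussian,
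$$\mathbb E\|V\|_E^k<\infty\quad\text{for all }k\ge1. \tag{17}$$
We will contradict (17).

### A lower bound on variances

Define
$$e=\frac{r_{F_0}-\mathbb E[r_{F_0}\mid X]}{\operatorname{Var}(r_{F_0}\mid X)},\qquad\chi_\tau(X)=\mathbb E[e\,r_{F_\tau}\mid X].$$
Then $\mathbb E[e\mid X]=0$, $\mathbb E[e^2\mid X]\le1/v_0$, and
$$|\chi_\tau-1|\le Lv_0^{-1/2}\sup|F_\tau-F_0|\le C\tau.$$
Given a small constant $\delta\in(0,1/2]$, choose $t$ so that $|\chi_\tau-1|\le\delta$ for $\tau\le t$. The population scores are bounded on $[0,T]$. So $0<\rho_-\le\rho(\theta,F_\tau)\le\rho_+$, with constants independent of $t$ and $\delta$.

Let $b$ satisfy $\int b^2\pi^{-\gamma}d\mu<\infty$ for some $\gamma$ allowed in Theorem 4. Then $\int b\,\mathbb V\,d\mu$ is Gaussian. Its variance is the variance under $P$ of
$$\xi_b=\frac1t\int_0^t\!\!\int b(s)\,\phi_{F_\tau}(s)\,\mu(ds)\,d\tau.$$
Let $g(x)$ be bounded, with $\|g\|_2>0$. By (2),
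$$\big|P[\phi_{F_\tau}(s)\,g\,e]-\rho(\theta,F_\tau)\,P[g\chi_\tau\mid A_s]\big|\le C\|g\|_2.$$
Also $P[ge]=0$ and $\|ge\|_2\le\|g\|_2/\sqrt{v_0}$. Applying Cauchy–Schwarz to the covariance of $\xi_b$ and $ge$ bounds the standard deviation from below:
$$\operatorname{sd}\Big(\int b\,\mathbb V\,d\mu\Big)\ge\frac{\sqrt{v_0}\;\mathcal I(b,g)}{\|g\|_2}-C\int|b|\,d\mu, \tag{18}$$
where
$$\mathcal I(b,g)=\inf_{\tau\le t}\int b(s)\,\rho(\theta,F_\tau)\,P[g\chi_\tau\mid A_s]\,\mu(ds).$$

In all the cases below $\alpha\le1$, so the Beta density is at least $cu^{\alpha-1}$.

### The case $E=L^q$

Take $z$ with $0<z_1\le1/2$ and $\kappa(z)<\infty$. Use $\gamma=1$ and
$$b(s)=1_{A_s}(z),\qquad g(x)=\max(x_1,z_1)^{\alpha-1},\qquad I(z_1)=\int_{z_1}^1u^{2\alpha-2}\,du.$$
If the root is split along coordinate $1$ at $u>z_1$, then $g\ge u^{\alpha-1}$ on the leaf containing $z$. All other trees contribute nonnegatively. Hence $\mathcal I(b,g)\ge cI(z_1)$.

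Also $\|g\|_2^2\le C(z_1^{2\alpha-1}+I(z_1))\le CI(z_1)$. By (18),
$$\operatorname{sd}V(z)\ge c\sqrt{I(z_1)}-C\qquad\text{for almost every $z$ with }z_1\le1/2.$$

If $q<\infty$ and $\alpha\le1/2-1/q$, then $I(z_1)^{q/2}\ge c/z_1$. So
$$\mathbb E\|V\|_q^q=c_q\int(\operatorname{sd}V(z))^q\,P_X(dz)=\infty.$$
If $q=\infty$ and $\alpha\le1/2$, then $I(z_1)\to\infty$ as $z_1\to0$, whereas $\operatorname{Var}V(z)\le\mathbb E\|V\|_\infty^2$ for almost every $z$. Both cases contradict (17).

### The case $E=\mathcal H$

For $\alpha\le1/2$ the result follows from the uniform norm case. Let $1/2<\alpha\le1$. We may then take $\gamma=1/2$, so that $V$ is a continuous function.

Let $z=(\varepsilon,0,\dots,0)$ with $\varepsilon$ small. Write $A(0)$ and $A(z)$ for the leaves containing $0$ and $z$. Let $O=\{\theta:A(0)\ne A(z)\}$ and $h=Q(O)$. Let $U_1,\dots,U_d$ be the relative split positions along the branch containing $0$.

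On $O$ we have $U_1\cdots U_d\le\varepsilon$. The Beta distribution function is at most $Cu^\alpha$, and it maps the $U_l$ to independent uniform variables. A product of $d$ such variables is at most $y\le1$ with probability $y\sum_{k<d}\log^k(1/y)/k!$. Hence
$$h\le C\varepsilon^\alpha\log^{d-1}(1/\varepsilon).$$

Let $O'\subset O$ be the event that all splits on this branch use coordinate $1$, that $U_1\cdots U_{d-1}\ge2\varepsilon$, and that $U_1\cdots U_d\le\varepsilon$. Restrict to $U_l\ge(2\varepsilon)^{1/d}$ for $l<d$ and integrate over $U_d$. This gives
$$Q(O')\ge c\,\varepsilon^\alpha\,\mathbb E\big[U_1^{-\alpha};\,U_1\ge(2\varepsilon)^{1/d}\big]^{d-1}\ge c\,\varepsilon^\alpha\log^{d-1}(1/\varepsilon).$$
Thus $Q(O')\ge c_1h$. Moreover $h\ge c\varepsilon$, and $h\to0$ as $\varepsilon\to0$.

On $O$, the leaf $A(0)$ lies in $\{x_1<\varepsilon\}$. On $O'$, at least half the volume of $A(z)$ lies in $\{x_1\ge\varepsilon\}$, so $P(X_1\ge\varepsilon\mid A(z))\ge c_2$. Here $X_1$ denotes the first coordinate of $X$.

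Take $b(s)=1_{A_s}(0)-1_{A_s}(z)$ and $g=1_{\{x_1<\varepsilon\}}$. Then $\int|b|\,d\mu=\int b^2d\mu=2h$, and
$$\mathcal I(b,g)\ge\inf_{\tau\le t}\int_O\rho(\theta,F_\tau)\big(P(X_1\ge\varepsilon\mid A(z))-2\delta\big)\,Q(d\theta)\ge(\rho_-c_1c_2-2\delta\rho_+)\,h.$$
Fix $\delta$ small enough that the last coefficient is positive. Since $\|g\|_2\le C\sqrt\varepsilon$, (18) gives, for small $\varepsilon$,
$$\mathbb E(V(0)-V(z))^2\ge c\,h^2/\varepsilon\ge c\,h. \tag{19}$$

On the other hand, if $G=Jf$ with $f\in\mathbb H_0$, then
$$(G(0)-G(z))^2\le2h\int1_O(\theta)f(s)^2\,\mu(ds).$$
So for every $G\in\mathcal H$, the ratio $(G(0)-G(z))^2/h$ is at most $2\|G\|_{\mathcal H}^2$ and tends to $0$ with $\varepsilon$. By (17) and dominated convergence, $\mathbb E(V(0)-V(z))^2=o(h)$. This contradicts (19). ∎

## 7. Proof of Corollary 3

Write $\lambda=\lambda_n$ and $\hat F_{k+1}=\hat F_k+\lambda\hat T_k$. Given the sample and the earlier trees, the tree $\hat T_k$ has mean $\mathcal T_n(\hat F_k)$.

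Use the Hilbert norm $\|G\|_*^2=\|G\|_2^2+\|G\|_{2,n}^2$. Below, $k\lambda\le T$, and $\Gamma_n$ denotes various $O_P(1)$ quantities determined by the sample and the initial value.

Each tree is a projection in $L^2(P_n)$, so $\|\hat T_k\|_{2,n}\le\|r_*\|_{2,n}+L\|\hat F_k\|_{2,n}$. Hence $\|r_{\hat F_k}\|_{2,n}\le\Gamma_n$, whichever trees are drawn.

By (12) with $\gamma=1$, the conditional second moment of $\|\hat T_k\|_*$ is at most
$$C(1+|\eta_n|_1^2)\,\|r_{\hat F_k}\|_{2,n}^2\le\Gamma_n.$$
Apply Doob's inequality, conditionally on the sample, to the martingale $M_k=\lambda\sum_{j<k}(\hat T_j-\mathcal T_n(\hat F_j))$. It gives $\max_k\|M_k\|_*=O_P(\sqrt\lambda)$.

By (1) and the bounds in Step 1 of Section 4,
$$\|\mathcal T_n(\hat F_j)-\mathcal T_n(F^n_t)\|_*\le\Gamma_n\|\hat F_j-F^n_t\|_*,\qquad\|\dot F^n_t\|_*\le\Gamma_n.$$
The errors $e_k=\|\hat F_k-F^n_{k\lambda}\|_*$ therefore satisfy
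$$e_k\le\|M_k\|_*+\Gamma_n\lambda+\Gamma_n\lambda\sum_{j<k}e_j.$$
The discrete Grönwall lemma gives $\max_ke_k=O_P(\sqrt\lambda)$. Between grid points, $F^n_t$ moves by at most $\Gamma_n\lambda$. This proves the first assertion, and the second follows from Theorem 1(a). ∎
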